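\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\ML}{\mathcal{L}}
\DeclareMathOperator{\Li}{Li}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\title[The widest zero-free regions of Beurling zeta functions]{On the widest zero-free regions and the smallest error terms in Beurling's prime number theorem}
\author{Claude}
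\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11N80, 11M26; Secondary 11M41, 11N05}
\keywords{Zero-free region, critical line, Prime Number Theorem with remainder, Ingham's question, Beurling generalized number systems}

\begin{abstract}
We determine how far the zero-free region of a Beurling zeta function can reach beyond the critical line. If the function continues past that line and satisfies $\log\abs{\zeta}\le C(\log t)^{A}$ with $A>1$, then it has infinitely many zeros with $\beta>1/2-(A-1+o(1))\log\log\gamma/\log\gamma$. We show unconditionally, with discrete systems of primes, that the constant $A-1$ is best possible. Every system whose integers are counted with error $O(x^{\theta})$, $\theta<1/2$, has infinitely many zeros with $\beta>1/2-C/\log\gamma$ and satisfies $\psi(x)-x=\Omega\bigl(\sqrt{x}\exp(-C\sqrt{\log x})\bigr)$. This sharpens a theorem of Hilberdink (2005).
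\end{abstract}

\maketitle

\section{Introduction}
De la Vall\'ee Poussin's zero-free region $\sigma>1-c/\log t$ leads to the error term $x\exp(-c'\sqrt{\log x})$ in the Prime Number Theorem (PNT). Ingham \cite{In32} asked for the error term belonging to a general region $\sigma>1-\eta(t)$, and Pintz \cite{Pi80} found it to be
\[
 x\exp\bigl(-(1+o(1))\omega(x)\bigr),\qquad \omega(x)\coloneqq\inf_{t\ge1}\bigl(\eta(t)\log x+\log t\bigr).
\]
R\'ev\'esz \cite{Re24} carried this over to Beurling zeta functions. In that setting one may also ask which regions and error terms actually occur.

The narrow end of the range is well understood. Diamond, Montgomery, and Vorhauer \cite{DMV} showed that de la Vall\'ee Poussin's region can be the true one. Broucke \cite{Br25} realized a large class of contours approaching $\sigma=1$. He deduced, for number systems in the extended sense, that Landau's method of turning growth bounds into zero-free regions is sharp up to a constant. The best constant is not known; see also \cite{BR26}.

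This paper is about the other end. How wide can a zero-free region be, and how small can the error term be? For the Riemann zeta function, where the half-plane $\sigma>7/8$ has recently been announced to be zero-free \cite{OAI26}, the limit is set by the functional equation. No zero-free region passes the critical line, and Littlewood proved that $\psi(x)-x$ is not $O(\sqrt{x})$. A Beurling zeta function has in general no functional equation. Nevertheless, Hilberdink \cite{Hi05} discovered that the discreteness of the primes singles out the line $\sigma=1/2$. If the integers are counted with error $O(x^{\theta})$ for some $\theta<1/2$, then for every $\eps>0$ there are infinitely many zeros with $\beta>1/2-\eps$, and the error term in the PNT is $\Omega(x^{1/2-\eps})$.

We show that a zero-free region can pass the critical line, that the distance by which it can do so is governed by the growth of the zeta function, and we find this distance asymptotically.

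\subsection{Beurling generalized number systems}
A system of Beurling primes is an unbounded sequence $\MP$ of real numbers $1<p_{1}\le p_{2}\le\dotsb$. Its integers are the products of these primes, counted with the multiplicity given by their factorizations. The functions $\pi_{\MP}$, $\Pi_{\MP}$, $\psi_{\MP}$, $\Lambda$, the integer-counting function $N_{\MP}$, and
\[
 \zeta_{\MP}(s)\coloneqq\prod_{p\in\MP}(1-p^{-s})^{-1},\qquad s=\sigma+\I t,
\]
have their usual meaning; see \cite{DZ16}. All systems in this paper are discrete.

Put $L=L(t)\coloneqq\log(\abs{t}+16)$. For $A\ge1$ we write $\MP\in\MG_{A}$ if $\zeta_{\MP}$ converges for $\sigma>1$ and there are $\theta\in(0,1/2)$ and $C>0$ such that
\[
 Z(s)\coloneqq\frac{s-1}{s}\zeta_{\MP}(s)
\]
is holomorphic for $\sigma>\theta$, does not vanish at $s=1$, and satisfies
\begin{equation}\label{growth}
 \log\abs{Z(s)}\le CL^{A},\qquad\sigma>\theta.
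\end{equation}
The class $\MG_{1}$ corresponds to polynomial growth. It contains every system with
\begin{equation}\label{axiom A}
 N_{\MP}(x)=ax+O(x^{\theta})\quad\text{for some }a>0\text{ and }\theta<1/2.
\end{equation}

\subsection{Statement of the results}
The first theorem limits the zero-free region.

\begin{theorem}\label{thm zeros}
Let $\MP\in\MG_{A}$.
\begin{enumerate}
\item If $A=1$, in particular if \eqref{axiom A} holds, there is a $C>0$ such that $\zeta_{\MP}$ has zeros $\beta+\I\gamma$ with $\gamma$ arbitrarily large and
\[
 \beta>\frac12-\frac{C}{\log\gamma}.
\]
\item If $A>1$, then $\zeta_{\MP}$ has zeros with $\gamma$ arbitrarily large and
\[
 \beta>\frac12-\frac{(A-1)\log_{2}\gamma+\log_{3}\gamma}{\log\gamma}.
\]
\end{enumerate}
\end{theorem}

The second limits the error term, even in the mean. Set
\[
 \MD(X)\coloneqq\frac1X\int_{X}^{2X}\abs{\psi_{\MP}(x)-x}\dif x.
\]

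\begin{theorem}\label{thm omega}
If $\MP\in\MG_{1}$, there is a $C>0$ such that
\[
 \MD(X)=\Omega\Bigl(\sqrt{X}\exp\bigl(-C\sqrt{\log X}\bigr)\Bigr).
\]
If $\MP\in\MG_{A}$ with $A>1$, then $\MD(X)=\Omega\bigl(\sqrt{X}\exp(-(\log X)^{\kappa})\bigr)$ for every $\kappa>A/(A+1)$.
\end{theorem}

Thus under \eqref{axiom A} both $\eps$'s in Hilberdink's theorem can be replaced by expressions of de la Vall\'ee Poussin's shape. A lower bound with the roles of primes and integers interchanged is due to Broucke and Hilberdink \cite{BH24}.

Our main result goes in the opposite direction. It uses no unproved hypothesis.

\begin{theorem}\label{thm construction}
Let $B\ge0$ and $0<\eps<1$. There exists a system of Beurling primes $\MP$ with the following properties.
\begin{enumerate}
\item For some $\theta<1/2$ and $C>0$, the function $Z(s)$ is holomorphic for $\sigma>\theta$, and there
\[
 \log\abs{Z(s)}\le CL^{1+(1+\eps)B}(\log L)^{2}.
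\]
\item $Z(s)$ has no zeros in the closed half-plane $\sigma\ge1/2$, and none with $\abs{t}$ large and
\[
 \sigma\ge\frac12-\frac{1+B\log_{2}\abs{t}}{\log\abs{t}}.
\]
\item We have $\MD(X)\ll\sqrt{X}\exp(-\sqrt{\log X})$. If $B>0$, then also
\[
 \psi_{\MP}(x)-x\ll\sqrt{x}\exp\Bigl(-\tfrac12(\log x)^{B/(B+1)}\Bigr).
\]
\end{enumerate}
\end{theorem}

These zeta functions continue analytically across the critical line and satisfy the Riemann hypothesis (RH). The analogue of Hardy's theorem fails for them, and for $B>0$ so does that of Littlewood's theorem. Taking $B<A-1$ and $\eps$ small, and comparing with Theorem \ref{thm zeros}, we obtain the exact constant.

\begin{corollary}\label{cor}
Let $A>1$. The supremum of the numbers $B$ for which some $\MP\in\MG_{A}$ has a zero-free region
\[
 \sigma>\frac12-B\,\frac{\log_{2}\abs{t}}{\log\abs{t}},\qquad\abs{t}\ge t_{0},
\]
equals $A-1$.
\end{corollary}

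For $B=0$ the system lies in $\bigcap_{A>1}\MG_{A}$. By Theorem \ref{thm omega}, no system in this class allows a larger power of $\log X$ in the bound for $\MD(X)$ in (3).

The construction does not reach the class $\MG_{1}$ itself: it misses it by the factor $(\log L)^{2}$. In particular, we do not produce a system satisfying both RH and \eqref{axiom A}. We return to this in Section \ref{sec remarks}.

\subsection{Outline of the paper}
Section \ref{sec assumptions} records two consequences of \eqref{growth}. Theorems \ref{thm zeros} and \ref{thm omega} are proved in Section \ref{sec limits}. Section \ref{sec progressions} introduces the building blocks of the construction: most of the numbers $\log p$ will lie in arithmetic progressions with differences $1/q$, where $q$ runs over the ordinary primes. In Section \ref{sec construction} we pass from these to a zeta function of controlled growth and prove Theorem \ref{thm construction}. Section \ref{sec remarks} discusses the results and what remains open.

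\subsection{Notations}
We write $\log_{k}$ for the $k$-fold iterated logarithm. The statement $F=\Omega(G)$ is the negation of $F=o(G)$. Implied constants may depend on the system and on fixed parameters, unless stated otherwise. The letter $q$ always denotes an ordinary prime. The Laplace transform is written $\widehat{g}(s)\coloneqq\int_{0}^{\infty}\e^{-su}g(u)\dif u$, and $\Li(x)\coloneqq\int_{0}^{\log x}(\e^{u}-1)u^{-1}\dif u$.

\section{Some consequences of the assumptions}\label{sec assumptions}
Let $\MP\in\MG_{A}$. The function $\zeta_{\MP}$ is holomorphic on $\sigma\ge1$ apart from a simple pole at $1$. The 3-4-1 inequality shows that it has no zeros there, and the Wiener--Ikehara theorem gives
\begin{equation}\label{PNT}
 \psi_{\MP}(x)\sim\sum_{p\le x}\log p\sim x.
\end{equation}

Next, fix $\theta<\theta_{1}<\theta_{2}<1/2$. Since $\abs{Z(2+\I t)}\gg1$, Jensen's inequality and Landau's lemma \cite[Lemmas 6.1 and 6.3]{MV07} give the following.

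\begin{lemma}\label{Landau}
For real $t$, let $\mathcal{Z}(t)$ be the multiset of zeros $\rho$ of $Z$ with $\abs{\rho-2-\I t}\le2-\theta_{1}$. Then $\#\mathcal{Z}(t)\ll L(t)^{A}$, and
\[
 \frac{Z'}{Z}(w)=\sum_{\rho\in\mathcal{Z}(t)}\frac{1}{w-\rho}+O\bigl(L(t)^{A}\bigr)\qquad\text{for }\abs{w-2-\I t}\le2-\theta_{2}.
\]
\end{lemma}

\section{Limits for the zero-free region and the error term}\label{sec limits}
To the right of the zeros, Lemma \ref{Landau} bounds $-\Re\zeta_{\MP}'/\zeta_{\MP}$ from above, but not from below. A large mean square, which is the tool in \cite{Hi05}, does not by itself contradict such a bound. We therefore integrate against a resonator with nonnegative coefficients, in the spirit of Soundararajan \cite{So08}.

\begin{proof}[Proof of Theorem \ref{thm zeros}]
We may assume that the multiset $\mathcal{E}$ of zeros with $\beta\ge1/2$ is finite. Put $y(t)\coloneqq C\ge3$ if $A=1$, and $y(t)\coloneqq(A-1)\log_{2}t+\log_{3}t$ if $A>1$. Let $\eta(t)\coloneqq y(t)/\log t$, and suppose that all zeros with $\abs{\gamma}$ large satisfy $\beta\le1/2-\eta(\abs{\gamma})$. In what follows $T$ is large in terms of $C$, and the implied constants do not depend on $C$. Set
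\[
 T_{1}\coloneqq T\log T,\quad X\coloneqq\frac{T}{(\log T)^{2A+2}},\quad
 \delta\coloneqq\eta(2T_{1})-\frac{1}{\log T},\quad\sigma_{0}\coloneqq\frac12-\delta.
\]
Then
\begin{equation}\label{delta}
 \delta\log X=y(T)-1+o(1),\qquad X^{1+2\delta}(\log X)^{2}\le T.
\end{equation}
Every zero outside $\mathcal{E}$ with $\abs{\gamma}\le2T_{1}$ has $\beta\le\sigma_{0}-1/\log T$, while those in $\mathcal{E}$ have $\beta\ge\sigma_{0}+1/\log T$. Lemma \ref{Landau} therefore yields, for some constant $C_{0}$,
\begin{equation}\label{one-sided}
 -\Re\frac{\zeta_{\MP}'}{\zeta_{\MP}}(\sigma_{0}+\I t)\le C_{0}(\log T)^{A},\qquad\abs{t}\le T_{1}.
\end{equation}
It also yields $\zeta_{\MP}'/\zeta_{\MP}\ll(\log T)^{A+1}$ on the segments $[\sigma_{0},2]\pm\I T_{1}$.

Write $\langle F\rangle\coloneqq(\sqrt{\pi}\,T)^{-1}\int_{\R}F(t)\e^{-t^{2}/T^{2}}\dif t$, so that $\langle1\rangle=1$ and $\langle x^{\I t}\rangle\ge0$ for all $x>0$. Define
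\[
 S(s)\coloneqq\sum_{n\le X}\Lambda(n)n^{-s},\qquad M\coloneqq\bigl\langle\abs{S(\sigma_{0}+\I t)}^{2}\bigr\rangle.
\]
We keep only the diagonal terms of the primes in $(X\e^{-1/(2\delta)},X]$. By \eqref{PNT} and \eqref{delta},
\begin{equation}\label{M lower}
 M\gg\frac{X^{2\delta}\log X}{\delta}\gg(\log T)^{2}\,\frac{\e^{2y(T)}}{y(T)}.
\end{equation}
Consider the entire function
\[
 \Phi(s)\coloneqq\bigl(\sqrt{M}+S(s)\bigr)\bigl(\sqrt{M}+S(2\sigma_{0}-s)\bigr)\e^{(s-\sigma_{0})^{2}/T^{2}},
\]
which is nonnegative on the line $\sigma=\sigma_{0}$. Integrating term by term and then moving to that line, we get
\[
 I\coloneqq\frac{1}{2\pi\I}\int_{(2)}-\frac{\zeta_{\MP}'}{\zeta_{\MP}}(s)\Phi(s)\dif s
 =\frac{T}{2\sqrt{\pi}}\sum_{n}\frac{\Lambda(n)}{n^{\sigma_{0}}}\Bigl\langle n^{-\I t}\abs[\big]{\sqrt{M}+S(\sigma_{0}+\I t)}^{2}\Bigr\rangle.
\]
When the square is expanded, all terms are nonnegative. Retaining only $n\le X$ and the cross term $\sqrt{M}\,\overline{S}$ gives
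\begin{equation}\label{I lower}
 I\gg TM^{3/2}.
\end{equation}

On the other hand, move the part $\abs{t}\le T_{1}$ of the line of integration to $\sigma=\sigma_{0}$. We cross poles at $s=1$ and at the points of $\mathcal{E}$. By \eqref{PNT} we have $S(s)\ll X^{1-\sigma}\log X$ for $\abs{\sigma}\le1$. As $M\ge1$, it follows from \eqref{delta} that each residue is $\ll MX^{1+2\delta}(\log X)^{2}\le MT$. The horizontal segments and the tails contribute $O(M)$ because of the Gaussian factor. On the new vertical segment we take real parts, and use \eqref{one-sided} together with $\langle\abs{\sqrt{M}+S}^{2}\rangle\le4M$. Altogether,
\[
 I\ll TM(\log T)^{A}.
\]
With \eqref{I lower} this gives $\sqrt{M}\ll(\log T)^{A}$, and then \eqref{M lower} gives
\[
 \frac{\e^{y(T)}}{\sqrt{y(T)}}\ll(\log T)^{A-1}.
\]
If $A=1$, this is false for large $C$. If $A>1$, the left side is $\asymp(\log T)^{A-1}\sqrt{\log_{2}T}$, which is again a contradiction.
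\end{proof}

As in the work of Tur\'an and Pintz \cite{Pi80}, the step from zeros to the error term uses power sums. We need the following case of Tur\'an's second main theorem \cite[Chapter 5]{Mo94}. Given at most $m$ complex numbers $z_{l}$, there is an integer $k$ with $m<k\le2m$ such that
\begin{equation}\label{Turan}
 \abs[\Big]{\sum_{l}z_{l}^{k}}\ge\Bigl(\frac{\max_{l}\abs{z_{l}}}{50}\Bigr)^{k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm omega}]
Suppose that $\MD(X)\ll\sqrt{X}\exp(-c(\log X)^{\kappa})$, where $c\ge1$ and $1/2\le\kappa<1$. A dyadic splitting gives, uniformly in $n\ge1$,
\[
 \int_{1}^{\infty}\abs{\psi_{\MP}(x)-x}\frac{(\log x)^{n}}{x^{3/2}}\dif x
 \ll_{c}\max_{u>0}u^{n}\e^{-cu^{\kappa}/2}\le\Bigl(\frac{2n}{c}\Bigr)^{n/\kappa}.
\]
Hence the representation
\[
 g(s)\coloneqq-\frac{\zeta_{\MP}'}{\zeta_{\MP}}(s)-\frac{s}{s-1}=s\int_{1}^{\infty}\frac{\psi_{\MP}(x)-x}{x^{s+1}}\dif x
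\]
is valid, with all derivatives, up to the line $\sigma=1/2$. So there are no zeros with $\beta\ge1/2$, and for $c+1\le n\le\gamma$ we have
\begin{equation}\label{derivatives}
 \frac{\abs{g^{(n)}(1/2+\I\gamma)}}{n!}\ll_{c}\gamma\Bigl(\frac{4\e\,n^{1/\kappa-1}}{c}\Bigr)^{n}.
\end{equation}

Let $\beta+\I\gamma$ be a zero with $\beta\ge\theta_{2}$ and with $\gamma$ large in terms of $c$. Choose an integer $m\asymp(\log\gamma)^{A}$ exceeding both $\log\gamma$ and $\#\mathcal{Z}(\gamma)$. Put $\Xi\coloneqq4\e(2m)^{1/\kappa-1}/c$, which tends to infinity with $\gamma$. We differentiate the formula of Lemma \ref{Landau} at $1/2+\I\gamma$, treating the remainder by Cauchy's estimate on a disc of radius $1/2-\theta_{2}$. With \eqref{derivatives}, this gives for $m<k\le2m$
\[
 \sum_{\rho\in\mathcal{Z}(\gamma)}\frac{1}{(1/2+\I\gamma-\rho)^{k}}
 \ll_{c}\gamma\,\Xi^{k}+\frac{(\log\gamma)^{A}}{(1/2-\theta_{2})^{k}}\ll\gamma\,\Xi^{k}.
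\]
Since $\gamma^{1/k}\le\e$, inequality \eqref{Turan} shows that $(1/2-\beta)^{-1}\le200\,\Xi$. Thus all zeros with large $\gamma$ satisfy
\[
 \frac12-\beta\gg\frac{c}{(\log\gamma)^{A(1/\kappa-1)}},
\]
with an implied constant independent of $c$. This contradicts Theorem \ref{thm zeros} if $A=1$, $\kappa=1/2$ and $c$ is large. It also does so if $\kappa>A/(A+1)$, since then $A(1/\kappa-1)<1$.
\end{proof}

\section{Progressions with prime denominators}\label{sec progressions}
For Theorem \ref{thm zeros} to be sharp, the sums $\sum(\log p)p^{-1/2-\I t}$, with their main terms removed, should never be much larger than their root mean square. We achieve this as follows. A progression with difference $1/q$ has a large exponential sum only when $t/2\pi$ is near a multiple of $q$, and an integer has few large prime factors. So only few progressions are active at any given $t$. Fractions with prime denominators were used in this way, for other purposes, by Kaufman \cite{Ka81} and by Ajtai, Iwaniec, Koml\'os, Pintz, and Szemer\'edi \cite{AIKPS}.

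We work in the variable $u=\log x$. Put $\tau\coloneqq1/(1+\eps)\in(1/2,1)$, and fix $\nu$ with $(1+\tau)/2<\nu<1$. Note that $\nu>3/4$. The intended density of the primes is
\begin{equation}\label{lambda0}
 \lambda_{0}(u)\coloneqq\frac{\e^{u}-1}{u}-\frac{\e^{u/2}-1}{2u},\qquad
 \widehat{\lambda}_{0}(s)=\log\frac{s}{s-1}-\frac12\log\frac{s}{s-1/2}.
\end{equation}
We hold back a part $\e^{\nu u}$ of it for later corrections. Let $\lambda$ be a continuous function on $\R$ which vanishes for $u\le1$, increases strictly for $u\ge1$, and equals $\lambda_{0}(u)-\e^{\nu u}$ for large $u$. Let $Q(v)\coloneqq\sum_{k\ge0}\lambda(v-k)$, and define $v_{q}>1$ by
\[
 Q(v_{q})=\sum_{q'\le q}q',
\]
where the sum runs over primes. We have $Q(v)\asymp\e^{v}/v$ for large $v$, so Chebyshev's estimates give
\begin{equation}\label{q size}
 q\asymp\e^{v_{q}/2}.
\end{equation}
Consequently $\sum_{v_{q}\le v}q=Q(v)+O(\e^{v/2})$. As $Q(u)-Q(u-1)=\lambda(u)$, we obtain
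\begin{equation}\label{lambda1}
 \lambda_{1}(u)\coloneqq\sum_{q}q\,\mathbf{1}_{[v_{q},v_{q}+1)}(u)=\lambda_{0}(u)-\e^{\nu u}+O(\e^{u/2}).
\end{equation}

Let the $\alpha_{q}$ be independent random variables, uniformly distributed on $[0,1)$. Define
\[
 \MP_{1}\coloneqq\Bigl(\exp\Bigl(v_{q}+\frac{k+\alpha_{q}}{q}\Bigr)\Bigr)_{q,\;0\le k<q},\qquad
 \mu_{q}\coloneqq\sum_{k=0}^{q-1}\delta_{v_{q}+(k+\alpha_{q})/q}-q\,\mathbf{1}_{[v_{q},v_{q}+1)}(u)\dif u,
\]
where $\delta_{v}$ is the unit mass at $v$. Then $\E\mu_{q}=0$, and $\abs{\mu_{q}([0,u])}\le1$ for all $u$. The Laplace transform of $\mu_{q}$ is
\[
 K_{q}(s)=\e^{-sv_{q}}(1-\e^{-s})\Bigl(\frac{\e^{-s\alpha_{q}/q}}{1-\e^{-s/q}}-\frac{q}{s}\Bigr).
\]
Let $d_{q}=d_{q}(t)\le q$ be the distance from $t/2\pi$ to the nearest \emph{nonzero} multiple of $q$. For $2/5\le\sigma\le3$, the last factor of $K_{q}$ is $O(1)$ if $\abs{t}\le\pi q$, and it is $O(q/(1+d_{q}))$ otherwise. By \eqref{q size}, in both cases
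\begin{equation}\label{Kq}
 K_{q}(s)\ll\frac{\e^{(1/2-\sigma)v_{q}}}{1+d_{q}},\qquad2/5\le\sigma\le3.
\end{equation}

To obtain convergence to the left of the critical line, we damp $K_{q}(s)$ in the range $\abs{s}<R_{q}\coloneqq\e^{\tau v_{q}}$. For $j\ge0$ put
\[
 f_{j}(s)\coloneqq\sum_{2^{j}\le v_{q}<2^{j+1}}\frac{s}{s+R_{q}}K_{q}(s),\qquad f\coloneqq\sum_{j\ge0}f_{j}.
\]

\begin{lemma}\label{key lemma}
Almost surely the following bounds hold, uniformly in $j\ge0$ and $0\le\delta\le1/10$:
\begin{align}
 f_{j}(s)&\ll2^{-j}\e^{\delta L/\tau}L\log L,&&\sigma\ge1/2-\delta;\label{f1}\\
 f_{j}(s)&\ll2^{-j}\exp(-2^{j}/5)\,L\log L,&&\sigma\ge3/4;\label{f2}\\
 f_{j}(s)&\ll\exp(-2^{j}/8),&&\sigma\ge2/5,\quad2^{j}>4L.\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Write $V\coloneqq2^{j}$ and $\ML\coloneqq L+V$. For $\sigma\ge3$, the trivial bound $\abs{K_{q}}\le2q\e^{-3v_{q}}$ gives $f_{j}\ll\e^{-2V}$, which suffices. So let $2/5\le\sigma\le3$, and put
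\[
 W\coloneqq\max_{V\le v\le2V}\e^{(1/2-\sigma)v}\min\bigl\{1,\e^{L-\tau v}\bigr\}.
\]
By \eqref{Kq}, the term of $f_{j}$ with index $q$ is $O(W/(1+d_{q}))$. We claim that almost surely
\begin{equation}\label{claim}
 f_{j}(s)\ll W\,\frac{\ML\log\ML}{V}.
\end{equation}

The primes occurring in $f_{j}$ satisfy $\log q\gg V$ and $d_{q}\le q\ll\e^{V}$. Let $y\ge1$. If $d_{q}\le y$, then $q$ divides a nonzero integer $n$ with $\abs{n-t/2\pi}\le y$ and $\log\abs{n}\ll\ML$. There are $O(y)$ such integers, and each is divisible by $O(\ML/V)$ of these primes. Hence
\[
 \#\{q: V\le v_{q}<2V,\ d_{q}\le y\}\ll y\ML/V.
\]
Summing dyadically over the same primes, we find
\begin{equation}\label{near far}
 \sum_{d_{q}\le\ML^{3}}\frac{1}{1+d_{q}}\ll\frac{\ML\log\ML}{V},\qquad
 \sum_{d_{q}>\ML^{3}}\frac{1}{d_{q}^{2}}\ll\frac{1}{\ML^{2}}.
\end{equation}
The first estimate deals with the terms having $d_{q}\le\ML^{3}$. For fixed $s$, the other terms are independent with mean zero. By the second estimate and Hoeffding's inequality, their sum is $O(W)$ outside an event of probability $O(\exp(-\ML^{2}))$.

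For each $j$ we apply this at the points of a grid of mesh $\e^{-7V}$ in the strip. The probabilities of all exceptional events have a finite sum. By the Borel--Cantelli lemma, \eqref{claim} almost surely holds at all grid points, with a constant depending on the $\alpha_{q}$. Trivially $f_{j}'\ll\e^{3V}$, while $W\ge\e^{-4V}$, and the right side of \eqref{claim} varies by a bounded factor on each cell. This proves \eqref{claim} in the whole strip.

If $V\le4L$ and $\sigma\ge1/2-\delta$, then $W\le\e^{\delta L/\tau}$, which gives \eqref{f1}. If $V>4L$, then $W\le\e^{L-2V/5}\le\e^{-3V/20}$, which gives \eqref{f3} and the remaining case of \eqref{f1}. Finally, $W\le\e^{-V/4}$ for $\sigma\ge3/4$, which gives \eqref{f2}.
\end{proof}

The part $R_{q}K_{q}(s)/(s+R_{q})$ removed by the damping is the Laplace transform of
\[
 Y_{q}(u)\coloneqq\int_{[0,u]}R_{q}\e^{-R_{q}(u-w)}\dif\mu_{q}(w).
\]
With $Y\coloneqq\sum_{q}Y_{q}$ we thus have
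\begin{equation}\label{P1}
 \sum_{p\in\MP_{1}}p^{-s}=\widehat{\lambda}_{1}(s)+\widehat{Y}(s)+f(s),\qquad\sigma>1.
\end{equation}

\begin{lemma}\label{lemma Y}
Almost surely, $Y$ is integrable over the set $\{u\ge0:\abs{Y(u)}>\e^{\nu u}/2\}$, and
\begin{equation}\label{pi1}
 \pi_{\MP_{1}}(\e^{u})=\int_{0}^{u}\bigl(\lambda_{1}(w)+Y(w)\bigr)\dif w+O(\e^{u/3}).
\end{equation}
\end{lemma}

\begin{proof}
Only the $O(\e^{u/2})$ primes with $v_{q}\le u$ contribute to $Y(u)$. Integration by parts gives $\abs{Y_{q}}\le2R_{q}$, so that $Y(u)\ll\e^{2u}$. Also $\E Y_{q}(u)=0$ and $\E\abs{Y_{q}(u)}\le2q$, whence $\E Y_{q}(u)^{2}\le4qR_{q}$. So $Y(u)$ is a sum of independent centered variables bounded by $2\e^{\tau u}$, with total variance $O(\e^{(1+\tau)u})$. Since $2\nu>1+\tau$, Bernstein's inequality shows that $\abs{Y(u)}>\e^{\nu u}/2$ has probability $O(\exp(-\e^{cu}))$ for some $c>0$. The integral of $\abs{Y}$ over the set in question therefore has finite expectation.

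Next,
\[
 \pi_{\MP_{1}}(\e^{u})-\int_{0}^{u}\bigl(\lambda_{1}(w)+Y(w)\bigr)\dif w=\sum_{q}\frac{Y_{q}(u)}{R_{q}}.
\]
This is a sum of $O(\e^{u/2})$ independent centered variables bounded by $2$. By Hoeffding's inequality, its modulus exceeds $\e^{u/3}$ with probability $O(\exp(-c\e^{u/6}))$. Hence \eqref{pi1} almost surely holds at the points $u=\frac12\log n$, $n\ge1$. It extends to all $u$, because $\pi_{\MP_{1}}$ is monotone and $\lambda_{1}+Y\ll\e^{2u}$.
\end{proof}

From now on we fix values of the $\alpha_{q}$ for which the conclusions of both lemmas hold.

\section{Proof of Theorem \ref{thm construction}}\label{sec construction}

\subsection{The setup}
The function $\e^{f}$ is holomorphic and zero-free for $\sigma>2/5$, but on a fixed line $\sigma<1/2$ its logarithm is only bounded by a power of $\abs{t}$. We replace each $\e^{f_{j}}$ by a Taylor polynomial whose degree depends on $j$ and on the height. Blockwise truncation of this kind is familiar from the Brun--Hooley sieve and from the work of Harper and of Radziwi\l\l\ and Soundararajan on moments of $L$-functions; see \cite{RS15}. Let $E_{m}(w)\coloneqq\sum_{k=0}^{m}w^{k}/k!$.

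\begin{lemma}\label{Taylor}
Let $m\ge2$. For all complex $w$,
\begin{equation}\label{Taylor growth}
 \log\abs{E_{m}(w)}\le\min\bigl\{\abs{w},\,m\log(1+\abs{w})\bigr\}.
\end{equation}
If $0<\xi\le1$ and $\abs{w}\le\xi m/\e^{3}$, then $\abs{\e^{-w}E_{m}(w)-1}\le1/2$, and the principal logarithm satisfies
\[
 \abs[\big]{\log\bigl(\e^{-w}E_{m}(w)\bigr)}\le\abs{w}(\xi/\e)^{m}.
\]
\end{lemma}

\begin{proof}
The first bound follows by comparing coefficients. For the rest, note that
\[
 \abs{\e^{-w}E_{m}(w)-1}=\abs[\Big]{\frac{1}{m!}\int_{0}^{w}z^{m}\e^{-z}\dif z}
 \le\frac{\abs{w}}{m}\,\e^{\abs{w}}\Bigl(\frac{\e\abs{w}}{m}\Bigr)^{m}\le\frac{\abs{w}}{m}\Bigl(\frac{\xi}{\e}\Bigr)^{m}\le\frac12,
\]
and use $\abs{\log(1+z)}\le2\abs{z}$ for $\abs{z}\le1/2$.
\end{proof}

To let the degree depend on the height, we use an analytic partition of unity. Put $T_{i}\coloneqq\exp(2^{i})$ and
\[
 \phi_{4}(s)\coloneqq\frac{T_{5}}{s+T_{5}},\qquad
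 \phi_{i}(s)\coloneqq\frac{T_{i+1}}{s+T_{i+1}}-\frac{T_{i}}{s+T_{i}}\quad(i\ge5).
\]
For $\sigma\ge2/5$ we have
\begin{equation}\label{phi}
 \sum_{i\ge4}\phi_{i}(s)=1,\qquad
 \phi_{i}(s)\ll\min\Bigl\{\frac{\abs{s}}{T_{i}},\,1,\,\frac{T_{i+1}}{\abs{s}}\Bigr\},\qquad
 \sum_{i\ge4}\abs{\phi_{i}(s)}\ll1.
\end{equation}
Further define
\begin{gather*}
 \eta(t)\coloneqq\min\Bigl\{\frac{1}{16},\frac{2+B\log L}{L}\Bigr\},\qquad
 U\coloneqq\bigl\{\sigma\ge\tfrac12-\eta(t)\bigr\},\qquad
 U_{i}\coloneqq U\cup\bigl\{\sigma\ge\tfrac12-2^{-i}\bigr\},\\
 b_{i}\coloneqq i\,2^{i(1+B/\tau)},\qquad
 \chi_{i}(s)\coloneqq\min\Bigl\{\frac{\abs{s}}{T_{i}},\,1,\,\Bigl(\frac{T_{i+1}}{\abs{s}}\Bigr)^{1/2}\Bigr\}.
\end{gather*}
There is a constant $C_{1}$ such that, for all $i\ge4$ and $j\ge0$,
\begin{equation}\label{phi f}
 \abs{\phi_{i}(s)f_{j}(s)}\le C_{1}b_{i}2^{-j}\chi_{i}(s)\times
 \begin{cases}1&\text{if }s\in U_{i},\\ \exp(-2^{j}/5)&\text{if }\sigma\ge3/4.\end{cases}
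\end{equation}
Indeed, \eqref{f1} with $\delta=\max\{\eta(t),2^{-i}\}$ gives
\[
 f_{j}(s)\ll2^{-j}L^{1+B/\tau}(\log L)\exp(2^{1-i}L),\qquad s\in U_{i}.
\]
If $\abs{s}\le T_{i+1}$, then $L\le2^{i+1}+O(1)$ and this is $O(b_{i}2^{-j})$. If $\abs{s}=yT_{i+1}$ with $y>1$, then $L\le2^{i+1}+\log y+O(1)$ and it is $O(b_{i}2^{-j}y^{1/2})$, while $\phi_{i}\ll1/y$. This proves the first case of \eqref{phi f}. The second follows in the same way from \eqref{f2}.

With $C_{2}\coloneqq\max\{\e^{3}C_{1},10\}$ we now set
\[
 m_{ij}\coloneqq\bigl\lceil C_{2}b_{i}(2^{-i}+2^{-j})\bigr\rceil,\qquad
 F(s)\coloneqq\prod_{i\ge4}\prod_{j\ge0}E_{m_{ij}}\bigl(\phi_{i}(s)f_{j}(s)\bigr).
\]
By \eqref{f1} and \eqref{phi}, the series $\sum_{i,j}\abs{\phi_{i}f_{j}}$ converges locally uniformly for $\sigma>2/5$. Since $\abs{E_{m}(w)-1}\le\e^{\abs{w}}-1$, the function $F$ is holomorphic there.

\subsection{Bounding $F(s)$}
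Let $2/5<\sigma\le3$. We apply \eqref{Taylor growth} to each factor. By \eqref{f3} and \eqref{phi}, the pairs $(i,j)$ with $2^{j}>4L$ satisfy $\sum\abs{\phi_{i}f_{j}}\ll1$. So do the pairs with $2^{i}>4L$, because $\sum_{j}\abs{f_{j}}\ll\e^{L}$ by \eqref{f1}, whereas $\sum_{2^{i}>4L}\abs{\phi_{i}}\ll\e^{-3L}$.

For the remaining pairs, the trivial bound $\abs{K_{q}}\le2q$ gives $\log(1+\abs{\phi_{i}f_{j}})\ll2^{j}$. Moreover,
\[
 \sum_{2^{i},\,2^{j}\le4L}2^{j}m_{ij}\ll\sum_{2^{i},\,2^{j}\le4L}b_{i}(2^{j-i}+1)\ll L^{1+B/\tau}(\log L)^{2}.
\]
Hence for some constant $C_{3}$,
\begin{equation}\label{F growth}
 \log\abs{F(s)}\le C_{3}L^{1+(1+\eps)B}(\log L)^{2},\qquad2/5<\sigma\le3.
\end{equation}

\subsection{The location of the zeros}
By \eqref{phi f} and the choice of $m_{ij}$, Lemma \ref{Taylor} applies to $w=\phi_{i}f_{j}$ on $U_{i}$, with $\xi=\chi_{i}(s)$. Thus
\[
 \prod_{j\ge0}E_{m_{ij}}(\phi_{i}f_{j})=\exp(\phi_{i}f+\ell_{i})\quad\text{on }U_{i},
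\]
where $\ell_{i}$ is the sum of the principal logarithms from that lemma. It is continuous on $U_{i}$, holomorphic in the interior, and real on the real axis. Since $m_{ij}\ge10\,i\,2^{iB/\tau}$ and $b_{i}\le\exp(5i\,2^{iB/\tau})$, we have
\begin{equation}\label{ell i}
 \ell_{i}(s)\ll\chi_{i}(s)\exp\bigl(-5i\,2^{iB}\bigr),\qquad s\in U_{i}.
\end{equation}
So $\ell\coloneqq\sum_{i}\ell_{i}$ converges uniformly on $U$, and
\begin{equation}\label{F nonzero}
 F(s)=\exp\bigl(f(s)+\ell(s)\bigr)\ne0,\qquad s\in U.
\end{equation}

For $\sigma\ge3/4$ we may take $\xi=\chi_{i}(s)\exp(-2^{j}/5)$ instead. As $m_{ij}\ge4$ and $2^{j}m_{ij}\ge10b_{i}\ge40\cdot2^{i}$, this gains the factor
\[
 \xi^{m_{ij}}\le\frac{T_{i+1}^{2}}{\abs{s}^{2}}\exp(-8\cdot2^{i})\le\frac{1}{\abs{s}^{2}}.
\]
Therefore $\ell(s)\ll\abs{s}^{-2}$ for $\sigma\ge3/4$. By Laplace inversion there is a real continuous function $\varrho$ on $[0,\infty)$ with
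\begin{equation}\label{rho}
 \ell(s)=\widehat{\varrho}(s)\quad(\sigma>3/4),\qquad\varrho(u)\ll\e^{3u/4}.
\end{equation}
The truncation thus costs much less than the density $\e^{\nu u}$ that was held back.

\subsection{The remaining primes}
We complete $\MP_{1}$ using the following theorem of Broucke and Vindas \cite[Theorem 1.2]{BV24}.

\begin{theorem}\label{BV}
Let $G$ be non-decreasing, right-continuous and unbounded, with $G(1)=0$ and $G(x)\ll x/\log x$. There is a sequence of generalized primes $(y_{k})$ whose counting function differs from $G$ by at most $2$, such that for all real $t$ and all $x\ge1$,
\[
 \sum_{y_{k}\le x}y_{k}^{-\I t}-\int_{1}^{x}w^{-\I t}\dif G(w)\ll\sqrt{x}+\sqrt{\frac{x\log(\abs{t}+1)}{\log(x+1)}}.
\]
\end{theorem}

By \eqref{lambda1} and \eqref{rho}, the density still to be supplied is
\[
 r(u)\coloneqq\lambda_{0}(u)-\lambda_{1}(u)-Y(u)+\varrho(u)=\e^{\nu u}-Y(u)+O(\e^{3u/4}).
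\]
Put $r_{1}(u)\coloneqq\min\{\max\{r(u),0\},2\e^{\nu u}\}$. By Lemma \ref{lemma Y}, the difference $r-r_{1}$ is integrable over $[0,\infty)$, and $r_{1}(u)\ge\e^{\nu u}/3$ outside a set of finite measure. Fix $\nu_{1}\in(\nu,1)$ and $\theta$ with $\max\{\nu_{1}/2,7/16\}<\theta<1/2$. We apply Theorem \ref{BV} to
\[
 G(x)\coloneqq\int_{0}^{(\log x)/\nu_{1}}r_{1}(u)\dif u\ll x^{\nu/\nu_{1}},
\]
and let $\MP_{2}\coloneqq(y_{k}^{1/\nu_{1}})_{k}$. Then
\begin{equation}\label{P2}
 \pi_{\MP_{2}}(\e^{u})=\int_{0}^{u}r(w)\dif w+O(1),\qquad
 \sum_{p\in\MP_{2}}p^{-s}=\widehat{r}(s)+h(s),
\end{equation}
where, by partial summation, $h$ is holomorphic and $O(\sqrt{L})$ for $\sigma>\theta$.

Let $\MP$ be the union of $\MP_{1}$ and $\MP_{2}$, with multiplicities. By \eqref{P1}, \eqref{rho} and \eqref{P2},
\[
 P(s)\coloneqq\sum_{p\in\MP}p^{-s}=\widehat{\lambda}_{0}(s)+f(s)+\ell(s)+h(s),\qquad\sigma>1.
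\]
We insert this in the first two terms of $\log\zeta_{\MP}(s)=\sum_{k\ge1}P(ks)/k$. By \eqref{lambda0}, the logarithmic singularities at $s=1/2$ cancel. Using \eqref{F nonzero}, we find $Z(s)=F(s)\e^{H(s)}$, where
\[
 H(s)\coloneqq-\frac14\log\frac{s}{s-1/4}+h(s)+\frac{f(2s)+\ell(2s)+h(2s)}{2}+\sum_{k\ge3}\frac{P(ks)}{k}.
\]
For $\sigma>\theta$ we have $\Re2s>3/4$ and $\Re3s>5/4$. So by \eqref{f2}, $H$ is holomorphic and $O(L\log L)$ in this half-plane. As $Z$ is bounded for $\sigma\ge3$, assertion (1) of Theorem \ref{thm construction} follows from \eqref{F growth}. Assertion (2) follows from \eqref{F nonzero}.

\subsection{The asymptotics of $\psi_{\MP}$ and conclusion of the proof}
Let $D(u)\coloneqq\int_{0}^{u}\varrho(w)\dif w$. Adding \eqref{pi1} and \eqref{P2} gives
\[
 \pi_{\MP}(x)=\Li(x)-\tfrac12\Li(\sqrt{x})+D(\log x)+O(x^{1/3}).
\]
Since $D(u)\ll\e^{3u/4}$, it follows that $\Pi_{\MP}(x)=\Li(x)+D(\log x)+O(x^{3/8})$. By partial integration,
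\begin{equation}\label{psi D}
 \psi_{\MP}(\e^{u})-\e^{u}=uD(u)-\int_{0}^{u}D(w)\dif w+O(\e^{2u/5}).
\end{equation}
Now $D=\sum_{i\ge4}D_{i}$, where
\[
 D_{i}(u)\coloneqq\frac{1}{2\pi\I}\int_{(1)}\ell_{i}(s)\frac{\e^{su}}{s}\dif s.
\]
By \eqref{ell i} we may move the line of integration to $\sigma_{i}\coloneqq1/2-2^{-i}$. On that line,
\[
 \int_{\R}\frac{\chi_{i}(s)^{2}}{\abs{s}^{2}}\dif t\ll\frac{1}{T_{i}},\qquad
 \int_{\R}\frac{\chi_{i}(s)}{\abs{s}}\dif t\ll2^{i}.
\]
By the first bound and Plancherel's theorem, $D_{i}(u)\e^{-\sigma_{i}u}$ has $L^{2}$-norm $O(\e^{-5i}T_{i}^{-1/2})$. Hence for $v\ge0$,
\[
 \int_{v}^{v+1}\abs{D(u)}\dif u\ll\e^{v/2}\sum_{i\ge4}\e^{-5i}\exp\bigl(-2^{-i}v-2^{i-1}\bigr)\ll\e^{v/2-\sqrt{2v}}.
\]
Together with \eqref{psi D}, this gives $\MD(X)\ll\sqrt{X}\exp(-\sqrt{\log X})$.

Finally, let $B>0$. We have $u/y+y^{B}\ge u^{B/(B+1)}$ for all $y>0$, so the second bound yields
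\[
 D(u)\ll\e^{u/2}\sum_{i\ge4}2^{i}\e^{-4i}\exp\bigl(-2^{-i}u-2^{iB}\bigr)\ll\exp\Bigl(\frac u2-u^{B/(B+1)}\Bigr).
\]
Inserting this in \eqref{psi D} gives the pointwise estimate in (3). The proof of Theorem \ref{thm construction} is complete.\qed

\section{Some remarks on growth and zeros near the critical line}\label{sec remarks}

\subsection{Comparison with Landau's method}
Landau's method (see \cite[Section 6]{Br25} and \cite{BR26}) shows that every $\MP\in\MG_{A}$ has a zero-free region $\sigma>1-c/(\log t)^{A}$ for large $t$. Corollary \ref{cor} supplies the opposite bound, with the exact constant. At this end faster growth permits a wider zero-free region. The proof of Theorem \ref{thm zeros} shows why: the growth bound limits the number of zeros, and zeros lying further to the left must be more numerous in order to account for the variance \eqref{M lower} of the primes.

Kahane \cite{Kah99} extended Littlewood's oscillation theorem to Beurling primes by an argument that requires many zeros on a vertical line; see also the survey \cite{Vi26}. Theorem \ref{thm construction} shows that discreteness and analytic continuation with growth $\exp((\log t)^{1+\eps})$ do not force oscillations of size $\sqrt{x}$. Theorem \ref{thm omega} shows what they do force.

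\subsection{The endpoint $A=1$}
The examples with \eqref{axiom A} in \cite{BDR25} assume the classical RH, and we do not know unconditionally whether any system in $\MG_{1}$ is free of zeros in $\sigma>1/2$. Our construction with $B=0$ loses two factors $\log L$. One comes from the number of blocks in the product $F$. The other is the harmonic sum in \eqref{near far}, which is caused by the sharp ends of the progressions. So it remains open whether Theorems \ref{thm zeros} and \ref{thm omega} are sharp within $\MG_{1}$ itself. For fixed $A>1$, the best power of $\log X$ in the exponential factor for $\MD(X)$ is also undetermined: our results place it between $\max\{1/2,(A-1)/A\}$ and $A/(A+1)$.

\begin{thebibliography}{99}

\bibitem{AIKPS} M. Ajtai, H. Iwaniec, J. Koml\'os, J. Pintz, E. Szemer\'edi, \emph{Construction of a thin set with small Fourier coefficients}, Bull. London Math. Soc. 22 (1990), 583--590.

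\bibitem{Br25} F. Broucke, \emph{On the connection between zero-free regions and the error term in the prime number theorem}, arXiv:2507.13780.

\bibitem{BDR25} F. Broucke, G. Debruyne, Sz. Gy. R\'ev\'esz, \emph{Some examples of well-behaved Beurling number systems}, Trans. Amer. Math. Soc. 378 (2025).

\bibitem{BH24} F. Broucke, T. Hilberdink, \emph{An omega-result for Beurling generalized integers}, Acta Arith. 212 (2024), 359--371.

\bibitem{BR26} F. Broucke, Sz. Gy. R\'ev\'esz, \emph{On Landau's ``local method'' for obtaining zero-free regions}, arXiv:2611.03356.

\bibitem{BV24} F. Broucke, J. Vindas, \emph{A new generalized prime random approximation procedure and some of its applications}, Math. Z. 307 (2024).

\bibitem{DMV} H. G. Diamond, H. L. Montgomery, U. M. A. Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. 334 (2006), 1--36.

\bibitem{DZ16} H. G. Diamond, W.-B. Zhang, \emph{Beurling generalized numbers}, Mathematical Surveys and Monographs 213, Amer. Math. Soc., 2016.

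\bibitem{Hi05} T. W. Hilberdink, \emph{Well-behaved Beurling primes and integers}, J. Number Theory 112 (2005), 332--344.

\bibitem{In32} A. E. Ingham, \emph{The distribution of prime numbers}, Cambridge University Press, 1932.

\bibitem{Kah99} J.-P. Kahane, \emph{Un th\'eor\`eme de Littlewood pour les nombres premiers de Beurling}, Bull. London Math. Soc. 31 (1999), 424--430.

\bibitem{Ka81} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. 39 (1981), 265--267.

\bibitem{Mo94} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS 84, Amer. Math. Soc., 1994.

\bibitem{MV07} H. L. Montgomery, R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{OAI26} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

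\bibitem{Pi80} J. Pintz, \emph{On the remainder term of the prime number formula II. On a theorem of Ingham}, Acta Arith. 37 (1980), 209--220.

\bibitem{RS15} M. Radziwi\l\l, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

\bibitem{Re24} Sz. Gy. R\'ev\'esz, \emph{The method of Pintz for the Ingham question about the connection of distribution of $\zeta$-zeros and order of the error in the PNT in the Beurling context}, arXiv:2207.00665.

\bibitem{So08} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\bibitem{Vi26} J. Vindas, \emph{Kahane's work on Beurling primes}, arXiv:2612.42827.

\end{thebibliography}
\end{document}
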